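\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[hmargin=2.8cm,bmargin=2.8cm,tmargin=3cm]{geometry}

\title{Similar Laplacians and congruent domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}

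\begin{document}

\begin{abstract}
Two domains are isospectral exactly when their Laplacians are similar on $L^2$. Arendt and Kennedy proved that domains are congruent if a suitable operator intertwining their Laplacians preserves disjoint supports. We remove the assumption on supports.

Two bounded $C^1$ domains are congruent as soon as their Dirichlet, Neumann or Robin Laplacians are similar on $L^1$ or on the natural space of continuous functions. For Lipschitz domains with Dirichlet or Neumann conditions, such a similarity exists if and only if the domains are related by a transplantation. For every $p\neq2$, similarity of the Dirichlet Laplacians on $L^p$ implies congruence among domains with connected analytic boundary, and among smooth strictly convex planar domains.
\end{abstract}

\maketitle

\section{Introduction}

Kac' question \cite{kac}, whether the spectrum of the Laplacian determines a domain up to congruence, has a negative answer for polygons \cite{gww,bcds}. To our knowledge it is still open for $C^1$ domains, and even for convex or analytic planar domains; see \cite{zel09,hz} for positive results under symmetry assumptions and for nearly circular ellipses.

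The question can be posed in spaces other than $L^2$. Let $S_1,S_2$ be the heat semigroups of two domains $\Omega_1,\Omega_2$. Put $X_p=L^p$ for $1\le p<\infty$, and let $X_\infty$ be $C_0(\Omega)$ for Dirichlet conditions and $C(\overline\Omega)$ otherwise. We call the Laplacians \emph{similar on $X_p$} if there is a bounded invertible operator $U:X_p(\Omega_1)\to X_p(\Omega_2)$ with
\begin{equation}\label{eq:int}
US_1(t)=S_2(t)U\qquad\text{for all }t\ge0 .
\end{equation}
For $p=2$ this is just isospectrality. In the examples of \cite{gww,bcds}, $U$ can be chosen to be a \emph{transplantation}, which superposes finitely many local isometries at each point. It then works for every $p$.

Arendt and Kennedy \cite{ak} studied operators for which no such superposition is allowed. Their main theorem \cite[Theorem~1.1]{ak} concerns bounded operators $U:C_0(\Omega_1)\to C_0(\Omega_2)$ such that
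\begin{itemize}
\item[(a)] $fg=0$ implies $(Uf)(Ug)=0$;
\item[(b)] $\Delta Uf=U\Delta f$ for all $f\in C_c^\infty(\Omega_1)$.
\end{itemize}
It gives congruence under mild non-degeneracy conditions, in particular if $U$ is invertible. Hypothesis (a) does most of the work, since it makes $U$ a weighted composition operator from the outset.

We show that for invertible intertwining operators, (a) can be dropped on large classes of domains, with no other condition on $U$ in its place. A boundary point is called \emph{flat} if the boundary coincides near it with a hyperplane.

\begin{theorem}\label{thm:main}
Let $\Omega_1,\Omega_2\subset\R^d$, $d\ge2$, be bounded connected Lipschitz domains whose Dirichlet Laplacians are similar on $X_p$ for some $p\in[1,\infty]$, $p\ne2$. Then $\Omega_1$ and $\Omega_2$ are congruent in each of the following cases:
\begin{itemize}
\item[(1)] $p\in\{1,\infty\}$ and both domains are of class $C^1$;
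\item[(2)] $p\in\{1,\infty\}$ and one of the two boundaries has no flat point;
\item[(3)] both boundaries are connected and real analytic;
\item[(4)] $d=2$ and both domains are of class $C^\infty$ and strictly convex.
\end{itemize}
Cases (1) and (2) also hold for Neumann and Robin Laplacians. They hold for $p=2$ as well if the similarity is order bounded, for example positive.
\end{theorem}

The polygonal examples show that some geometric assumption is needed. For $p\in\{1,\infty\}$, their mechanism is the only possible one.

\begin{theorem}\label{thm:trans}
Let $\Omega_1,\Omega_2\subset\R^d$, $d\geq 2$, be bounded connected Lipschitz domains, both with Dirichlet or both with Neumann conditions. The following are equivalent.
\begin{itemize}
\item[(1)] The Laplacians are similar on $X_\infty$.
\item[(2)] The Laplacians are similar on $L^1$.
\item[(3)] There is a transplantation which is a similarity on $L^p$ for all $1\le p<\infty$.
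\end{itemize}
\end{theorem}

We do not know whether Theorem~\ref{thm:main}(1) holds for $1<p<\infty$, $p\neq2$. In that range we prove that two smooth domains whose boundaries meet every hyperplane in a null set have the same billiard trajectories (Theorem~\ref{thm:billiard}). This yields (3) and (4), but it cannot yield congruence in general (Remark~\ref{rem:mushroom}). Nothing is claimed about general similarities on $L^2$.

After fixing notation in Section~\ref{sec:notation}, we study in Section~\ref{sec:uh} the equation $\Delta_yK=\Delta_xK$ satisfied by the kernel of an intertwining operator. The key fact is that sufficiently concentrated solutions must concentrate on graphs of isometries. In Section~\ref{sec:measure} we deduce that, if $K$ is a measure, its atomic part is a sum of local isometries. These can end at a boundary only by reflection in a flat piece of it. This part needs only (b), and it extends the main theorem of \cite{ak} to non-invertible operators without (a) (Theorem~\ref{thm:weak}). Section~\ref{sec:c0} treats $p\in\{1,\infty\}$, and Section~\ref{sec:lp} the other exponents.

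The work \cite{ak} continues that of Arendt \cite{arendt02}, who obtained congruence from intertwining order isomorphisms, and from intertwining \emph{isometric} isomorphisms of $L^p$, $p\neq 2$. For manifolds and Dirichlet forms see \cite{abe,lsw,lilin}. All these operators preserve disjointness. Arendt, ter Elst and Kennedy \cite{aek} pointed to the gap between such results and the counterexamples, whose intertwining operators can be positive. Theorems~\ref{thm:main} and~\ref{thm:trans} address this gap.

Several ideas below are borrowed. The splitting of an operator into atomic and diffuse parts, and the principle that an isomorphism of $L^1$ must have an atomic part, go back to Kalton \cite{kalton}; see also Weis \cite{weis}. Zelditch \cite{zel92} related intertwining operators to classical dynamics, under the assumption that they are Fourier integral operators.

\section{Notation and definitions}\label{sec:notation}

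Throughout, $\Omega_1,\Omega_2\subset\R^d$, $d\ge2$, are bounded connected Lipschitz domains, with outer normals $\nu_1,\nu_2$. Surface measure is denoted by $\cH$. We write $x$ for points of $\Omega_1$ and $y$ for points of $\Omega_2$. For an isometry $\tau$ of $\R^d$ with linear part $L_\tau$, put
\[
G_\tau=\{(y,\tau y):y\in\R^d\},\qquad W_\tau=\Omega_2\cap\tau^{-1}\Omega_1 .
\]
We write $\chi_\eps=\eps^{-d}\chi(\cdot/\eps)$, and $*_x$, $*_y$ for convolution in one variable.

Let $A_j$ be the operator on $L^2(\Omega_j)$ associated with the form
\[
a_j(u,v)=\int_{\Omega_j}\nabla u\cdot\overline{\nabla v}+\int_{\partial\Omega_j}\beta_ju\bar v\dd\cH,\qquad 0\le\beta_j\in L^\infty(\partial\Omega_j).
\]
The form domain $\cV_j$ is $H_0^1(\Omega_j)$ (Dirichlet) or $H^1(\Omega_j)$ (Robin, and Neumann if $\beta_j=0$). The semigroup $S_j(t)=e^{-tA_j}$ acts as a contractive $C_0$-semigroup on each $X_p$. It has a symmetric kernel, continuous up to the boundary, maps $L^1$ into $X_\infty$, and satisfies
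\begin{equation}\label{eq:ultra}
\|S_j(t)\|_{L^r\to L^s}\le Ct^{-\frac d2(\frac1r-\frac1s)},\qquad 0<t\le1,\quad 1\le r\le s\le\infty;
\end{equation}
see \cite{ab,nittka,ouhabaz}. A bounded operator satisfying \eqref{eq:int} is an \emph{intertwining operator}, and a \emph{similarity} if it is also invertible.

\begin{lemma}\label{lem:dual}
If $U$ is an intertwining operator on $X_p$, then its transpose $U'$ is an intertwining operator from $X_{p'}(\Omega_2)$ to $X_{p'}(\Omega_1)$. If $U$ is a similarity, then so is $U'$, and $|\Omega_1|=|\Omega_2|$.
\end{lemma}

\begin{proof}
The space $X_{p'}$ is the closure in $X_p^*$ of the union of the ranges of the transposed semigroup, $t>0$. Hence it is respected by $U'$, and by $(U^{-1})'$ if this exists. The eigenfunctions on $X_p$ and on $L^2$ are the same, so a similarity gives isospectrality. The volumes then agree by Weyl's law.
\end{proof}

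\begin{definition}
(a) A \emph{transplantation} is an operator $Vf(y)=\sum_\tau c_\tau(y)f(\tau y)$, summed over countably many isometries, with the following properties. The $c_\tau$ are uniformly bounded, locally constant on $W_\tau$ and zero elsewhere. The number of $\tau$ with $c_\tau(y)\neq0$, and the number with $c_\tau(\tau^{-1}x)\neq0$, are essentially bounded in $y$ and $x$.

(b) A \emph{weak intertwiner} is a linear map $U:C_c^\infty(\Omega_1)\to D(A_2)$, continuous into $L^2$, with $A_2Uf=-U\Delta f$. It is \emph{dominated} if there is $g\in L^2(\Omega_2)$ with $|Uf|\le g\|f\|_\infty$ for all $f$.

(c) A \emph{regular intertwiner} is an intertwining operator on $X_\infty$, or an order bounded intertwining operator on $L^2$.
\end{definition}

Every bounded operator $C_0(\Omega_1)\to C_0(\Omega_2)$ with property (b) of the introduction is a dominated weak intertwiner for the Dirichlet Laplacian; see \cite[Section~2]{ak} for the inclusion of the operator domains. A regular intertwiner also restricts to a dominated weak intertwiner, with $g=\|U\|$ or $g=|U|1$.

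By the Riesz representation theorem and separability, a dominated weak intertwiner has the form
\[
Uf(y)=\int_{\Omega_1}f\dd\mu_y,\qquad\|\mu_y\|\le g(y),
\]
for a measurable family of complex measures $\mu_y$. Its \emph{kernel} is the finite measure $K=\int\delta_y\otimes\mu_y\dd y$ on $\Omega_2\times\Omega_1$. It satisfies, in the sense of distributions,
\begin{equation}\label{eq:uh}
\Delta_yK=\Delta_xK .
\end{equation}
The \emph{atomic part} $U_a$ of $U$ is obtained by replacing each $\mu_y$ by its atomic part.

\begin{definition}
A finite measure $K$ on $\Omega_2\times\Omega_1$ is \emph{admissible at $\partial\Omega_2$} if it is the Schwartz kernel of a weak intertwiner and there is a finite measure $\Theta$ on $\Omega_2$ with the following property. For all $\chi\in C_c^\infty(\R^d)$ and $\omega\Subset\Omega_1$ there is $C$ such that
\begin{equation}\label{eq:adm}
\eps^d\int_{E\times\omega}|\chi_\eps*_xK|^2\le C\,\Theta(E)
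\end{equation}
for all small $\eps$ and all Borel sets $E\subset\Omega_2$. Admissibility at $\partial\Omega_1$ is defined by interchanging the variables.
\end{definition}

\begin{lemma}\label{lem:adm}
The kernel of a dominated weak intertwiner is admissible at $\partial\Omega_2$. The kernel of a regular intertwiner is admissible at both boundaries.
\end{lemma}

\begin{proof}
Young's inequality gives $\eps^d\|\chi_\eps*\mu_y\|_2^2\le\|\chi\|_2^2\,g(y)^2$, which proves the first claim. If $U$ is order bounded on $L^2$, then so is $U'$, and the first claim applies to both.

If $U$ acts on $X_\infty$, then $U'$ acts on $L^1$. For an integer $n>d/2$, \eqref{eq:ultra} gives $\|(1+\eps^2A_1)^{-n}\|_{L^1\to L^\infty}\le C\eps^{-d}$. Hence
\[
\|U'h\|_\infty\le C\eps^{-d}\|(1-\eps^2\Delta)^nh\|_1,\qquad h\in C_c^\infty(\Omega_2).
\]
So $U'$ is a weak intertwiner, and $|\chi_\eps*_yK|\le C\eps^{-d}$ on $\omega\times\Omega_1$ for $\omega\Subset\Omega_2$. Since also $\int_{\omega\times E}|\chi_\eps*_yK|\le\|\chi\|_1|K|(\Omega_2\times E)$, we may take $\Theta(E)=|K|(\Omega_2\times E)$.
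\end{proof}

\section{The ultrahyperbolic equation}\label{sec:uh}

We give two lemmata on solutions of \eqref{eq:uh}. The first produces isometries, and the second shows that their coefficients are locally constant.

We use \'Asgeirsson's mean value theorem in the following form \cite[Section~7.3]{hormander}. If $K$ is a distribution solving \eqref{eq:uh} in an open set $D\subset\R^d\times\R^d$, and $g\in C_c^\infty(B(0,r))$ is radial, then
\begin{equation}\label{eq:asg}
g*_yK=g*_xK\quad\text{on the set of $(y,x)$ with }\overline B(y,r)\times\overline B(x,r)\subset D.
\end{equation}
Indeed, $\hat g(\eta)-\hat g(\xi)$ is divisible by $\eta\cdot\eta-\xi\cdot\xi$ as an entire function. So $g\otimes\delta-\delta\otimes g=(\Delta_y-\Delta_x)w$, where $w$ is supported in the convex hull of the support of the left-hand side.

\begin{lemma}\label{lem:conc}
Let $1\le q<2$, and let $\eps\to0$ along a sequence. Suppose that on each relatively compact open subset of $\Omega_2\times\Omega_1$, for small $\eps$, the functions $u_\eps$ solve \eqref{eq:uh} and satisfy
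\[
\|u_\eps\|_2+\eps\|\nabla_xu_\eps\|_2\le C,\qquad\int|u_\eps|^q\le C\eps^{d(1-q/2)} .
\]
Suppose also that $|u_\eps|^2$ converges vaguely to a measure $\rho$ with $\rho(E\times\Omega_1)=0$ whenever $|E|=0$. Then $\rho$ is carried by countably many graphs $G_\tau$ of isometries.
\end{lemma}

\begin{proof}
1. The claim is local. Let $D_r$ be the product of two balls of radius $r$ about fixed centres, with $D_{4r}\Subset\Omega_2\times\Omega_1$. Choose $\zeta\in C_c^\infty(D_{4r})$ with $0\le\zeta\le1$ and $\zeta=1$ on $D_{3r}$. Put $v=\zeta u_\eps$ and $\rho_0=\zeta^2\rho$. For $z=(y,x)$ let
\[
Q(z)=|y|^2-|x|^2,\qquad N_z=\{z':Q(z-z')=0\}.
\]
We first show that $\rho_0(N_z)>0$ for $\rho$-almost every $z\in D_r$.

Fix a real radial $\psi\in C_c^\infty(B(0,r))$ with $\psi(0)=1$, and put $g_\lambda(x)=(\lambda/\pi)^{d/2}e^{i\lambda|x|^2}\psi(x)$ for $\lambda\geq1$. Completing the square gives $|\hat g_\lambda(\xi)|=|(e^{i\Delta/4\lambda}\psi)(\xi/2\lambda)|$. Therefore
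\begin{equation}\label{eq:chirp}
|\hat g_\lambda(\xi)|\le C,\qquad\bigl||\hat g_\lambda(\xi)|^2-1\bigr|\le C(1+|\xi|)/\lambda .
\end{equation}
Let $\phi\in C_c(D_r)$ with $0\le\phi\le1$. By \eqref{eq:asg}, the functions $g_\lambda*_xv$ and $g_\lambda*_yv$ agree on the support of $g_\lambda*_x(\phi v)$. Take $\lambda=s/\eps$ with $s\in[M,2M]$, $M\geq 1$. Plancherel's theorem and \eqref{eq:chirp} give
\begin{equation}\label{eq:pl}
\int\phi|v|^2=\langle g_\lambda*_yv,\,g_\lambda*_x(\phi v)\rangle+O(M^{-1}).
\end{equation}

For $0<\delta<1$, let $w=v$ where $|v|\ge\delta\eps^{-d/2}$, and $w=0$ elsewhere. The $L^q$ bound gives $\|v-w\|_2^2\le C\delta^{2-q}$. So we may replace $v$ by $w$ on the right of \eqref{eq:pl}, with an error $O(\delta^{1-q/2})$. The resulting inner product is
\[
\Bigl(\frac s{\pi\eps}\Bigr)^d\iint e^{isQ(z-z')/\eps}\,\psi(y-y')\psi(x-x')\,w(z')\,\overline{(\phi w)(z)}\dd z\dd z' .
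\]
The average of $s^de^{isQ/\eps}$ over $[M,2M]$ is at most $C_M\min\{1,\eps/|Q|\}$ in modulus. Moreover, $|w|\le\delta^{-1}\eps^{d/2}|v|^2$. Hence the average of the inner product is bounded by
\[
C_M\delta^{-2}\iint\min\{1,\eps_0/|Q(z-z')|\}\,\phi(z)|v(z)|^2|v(z')|^2\dd z\dd z'
\]
whenever $\eps\le\eps_0$. Letting $\eps\to0$ and then $\eps_0\to0$, we obtain
\[
\int\phi\dd\rho\le C\bigl(M^{-1}+\delta^{1-q/2}\bigr)+C_M\delta^{-2}\int\phi(z)\rho_0(N_z)\dd\rho(z).
\]
The constants do not depend on $\phi$, so the inequality extends to Borel functions $0\le\phi\le1$ on $D_r$. Take the indicator function of $\{z\in D_r:\rho_0(N_z)=0\}$, and let $M\to\infty$ and $\delta\to0$. This set is therefore $\rho$-null.

2. Put $\Psi(z')=(z',Q(z'))\in\R^{2d+1}$. Each $N_z$ is the preimage under $\Psi$ of an affine hyperplane $H_z$. Call an affine subspace $\Pi$ \emph{minimal} if $\rho_0(\Psi^{-1}\Pi)>0$ and no proper affine subspace of $\Pi$ has this property. The preimages of two different minimal subspaces meet in a null set, so there are only countably many.

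By Step 1, $\rho|_{D_r}$ is carried by the countably many closed sets $E_\Pi=\{z:\Pi\subset H_z\}$ with $\Pi$ minimal. Fix one of positive measure, call it $E$, and put $F=\Psi^{-1}\Pi$. Then $Q(z-z')=0$ on $E\times F$. By our hypothesis on $\rho$, both sets have $y$-projections of positive Lebesgue measure. Fixing $z_0\in E$ and $z_0'\in F$, polarisation gives
\[
(y-y_0)\cdot(y'-y_0')=(x-x_0)\cdot(x'-x_0'),\qquad z\in E,\ z'\in F .
\]
The vectors $y-y_0$ span $\R^d$, and so do the vectors $y'-y_0'$. The identity then forces the same for $x-x_0$ and for $x'-x_0'$. It follows that $x=\tau y$ on $E$ and $x'=\sigma y'$ on $F$, for some affine maps $\tau,\sigma$.

The polynomial identity $|y-y'|^2=|\tau y-\sigma y'|^2$ holds on a set of positive measure, hence everywhere. Setting $y=y'$ gives $\sigma=\tau$. Thus $\tau$ is an isometry and $E\subset G_\tau$.
\end{proof}

\begin{lemma}\label{lem:const}
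Let $K$ be a locally finite complex measure solving \eqref{eq:uh} in an open set $D$, and let $\tau$ be an isometry. In the coordinate $y$, the restriction of $K$ to $G_\tau\cap D$ has a locally constant density with respect to Lebesgue measure.
\end{lemma}

\begin{proof}
We may assume $\tau=\id$. Choose $\theta\in C_c^\infty(\R^d)$ with $\nabla\theta(0)=e_j$, and $\varphi\in C_c^\infty(\R^d)$ with $(v/2,v/2)\in D$ for all $v$ in its support. Testing \eqref{eq:uh} with $\delta\,\theta((x-y)/\delta)\varphi(x+y)$, for small $\delta$, gives
\[
\int\nabla\theta\bigl((x-y)/\delta\bigr)\cdot\nabla\varphi(x+y)\dd K=0 .
\]
By dominated convergence, $\int_{\{x=y\}}\partial_j\varphi(2y)\dd K=0$. So the restriction has zero distributional gradient.
\end{proof}

\section{Intertwining operators with measure kernels}\label{sec:measure}

In this section $U$ is a dominated weak intertwiner with kernel $K$. We use Wiener's lemma in the following form. For a finite complex measure $\mu$, $\chi\in C_c(\R^d)$ and $\varphi\in C_b(\R^d)$,
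\begin{equation}\label{eq:wiener}
\eps^d\int\varphi\,|\chi_\eps*\mu|^2\longrightarrow\|\chi\|_2^2\sum_a\varphi(a)|\mu(\{a\})|^2 .
\end{equation}
To see this, write the left-hand side as
\[
\iiint\varphi(a+\eps w)\chi(w)\overline{\chi\bigl(w+(a-b)/\eps\bigr)}\dd w\dd\mu(a)\dd\bar\mu(b)
\]
and use dominated convergence.

By Lemma~\ref{lem:const}, $K|_{G_\tau}=c_\tau(y)\dd y$ with $c_\tau$ locally constant on $W_\tau$. We put $c_\tau=0$ outside $W_\tau$. Distinct graphs meet in $|K|$-null sets, so $\sum_\tau\int|c_\tau|<\infty$. In particular $\cT=\{\tau:c_\tau\not\equiv0\}$ is countable. Write
\[
K_a=\sum_{\tau\in\cT}K|_{G_\tau},\qquad K_d=K-K_a .
\]
Each $K|_{G_\tau}$ solves \eqref{eq:uh}, and hence so do $K_a$ and $K_d$.

\begin{proposition}\label{prop:atoms}
For almost every $y$, the atomic part of $\mu_y$ is $\sum_\tau c_\tau(y)\delta_{\tau y}$. Thus
\[
U_af(y)=\sum_{\tau\in\cT}c_\tau(y)f(\tau y).
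\]
Moreover, for $\chi\in C_c^\infty(\R^d)$ and all derivatives in $(y,x)$ of order $|\alpha|\le2$,
\begin{equation}\label{eq:diffuse}
\eps^{d/2+|\alpha|}\,\partial^\alpha(\chi_\eps*_xK_d)\to0\quad\text{in }L^2_{\mathrm{loc}}(\Omega_2\times\Omega_1).
\end{equation}
\end{proposition}

\begin{proof}
For $\chi\neq0$, the functions $u_\eps=\eps^{d/2}\chi_\eps*_xK$ satisfy the bounds of Lemma~\ref{lem:conc} with $q=1$. By \eqref{eq:wiener} and dominated convergence in $y$, with majorant $Cg^2$,
\[
\rho=\|\chi\|_2^2\int\sum_x|\mu_y(\{x\})|^2\delta_{(y,x)}\dd y .
\]
So for almost every $y$ all atoms of $\mu_y$ lie on a fixed countable family of graphs of isometries. This is the first claim.

Let $w=\chi_\eps*_xK_d$. By \eqref{eq:wiener}, applied to $\chi$ and $\Delta\chi$, both $\eps^{d/2}w$ and $\eps^{d/2+2}\Delta_xw$ tend to $0$ in $L^2_{\mathrm{loc}}$. Since $(\Delta_y+\Delta_x)w=2\Delta_xw$, interior elliptic estimates and interpolation give \eqref{eq:diffuse}.
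\end{proof}

\begin{remark}\label{rem:local}
Let $(y_0,x_0)\in\overline\Omega_2\times\Omega_1$. Take $B=B(x_0,r)$ with $B(x_0,2r)\subset\Omega_1$. Take a neighbourhood $Y$ of $y_0$ of diameter less than $r$ such that $P=Y\cap\Omega_2$ is connected. If $G_\tau$ meets $Y\times B$, then $P\subset W_\tau$, so $c_\tau$ is constant on $P$. These constants are absolutely summable over all such $\tau$, because $\sum\int|c_\tau|<\infty$.

In particular, $c_\tau$ has a boundary value at each $y\in\partial\Omega_2$ with $\tau y\in\Omega_1$, which we denote by $c_\tau(y)$. The same statements hold with the two domains interchanged.
\end{remark}

The boundary condition enters through the following law of conservation of momentum.

\begin{lemma}\label{lem:momentum}
For all $\Phi\in C_c^\infty(\R^d\times\Omega_1)$,
\begin{equation}\label{eq:momentum}
\sum_{\tau\in\cT}\int_{W_\tau}|c_\tau|^2\,L_\tau\nabla\bigl[\Phi(y,\tau y)\bigr]\dd y=0 .
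\end{equation}
If $K$ is admissible at $\partial\Omega_1$, the analogous identity holds with the domains interchanged.
\end{lemma}

\begin{proof}
We may assume $\Phi$ real and supported in $\R^d\times\omega$ with $\omega\Subset\Omega_1$. Fix a real radial test function $\chi\ne0$, and put $k=\chi_\eps*_xK$ and $l=\partial_{x_j}k$. For $x\in\omega$, both lie in $D(A_2)$ as functions of $y$, and $A_2$ acts on them as $-\Delta_x$. Hence
\[
a_2(k,\Phi l)-a_2(\Phi k,l)=-\int_{\Omega_2}\Phi\,(\bar l\Delta_xk-k\Delta_x\bar l)\dd y .
\]
The Robin terms on the left cancel. Integrating over $x$ gives
\begin{equation}\label{eq:green}
\eps^{d+2}\iint(\bar l\nabla_xk-k\nabla_x\bar l)\cdot\nabla_x\Phi-(\bar l\nabla_yk-k\nabla_y\bar l)\cdot\nabla_y\Phi=0 .
\end{equation}

By \eqref{eq:adm}, $\|\partial_x^\alpha k\|_{L^2(E\times\omega)}\le C\eps^{-d/2-|\alpha|}\Theta(E)^{1/2}$. On $\Omega_2\times\omega$ we have $\|\nabla_yk\|_2^2\le\|\Delta_xk\|_2\|k\|_2$, and likewise for $l$. So the region $y\in E$ contributes $O(\Theta(E)^{1/2})$ to \eqref{eq:green}, uniformly in $\eps$. This is small if $E$ is the complement of a large compact subset of $\Omega_2$. It therefore suffices to find the limit of the integrand after multiplication by a cut-off function with small support in $\Omega_2\times\Omega_1$.

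There, \eqref{eq:diffuse} and Remark~\ref{rem:local} allow us to replace $k$ by $\sum c_\tau\chi_\eps(x-\tau y)$, with absolutely summable constants $c_\tau$. The cross term of $\sigma\ne\tau$ is at most $C|c_\sigma c_\tau|$ times the measure of $\{y\in\Omega_2:|\sigma y-\tau y|\le C\eps\}$. So the sum of the cross terms tends to $0$.

For a single term we have $\nabla_y=-L_\tau^T\nabla_x$. Since $\chi$ is radial,
\[
\int(\partial_j\chi\,\nabla\chi-\chi\nabla\partial_j\chi)=\gamma e_j,\qquad\gamma=2\|\partial_1\chi\|_2^2>0 .
\]
Thus \eqref{eq:green} tends to
\[
\gamma\sum_\tau\int|c_\tau|^2\,e_j\cdot(\nabla_x\Phi+L_\tau\nabla_y\Phi)(y,\tau y)\dd y=0,
\]
which is the $j$th component of \eqref{eq:momentum}.

For the second assertion use $\chi_\eps*_yK$ and $l=\partial_{y_j}k$. In the interior, $\chi_\eps*_yK$ equals $\chi_\eps*_xK$ by \eqref{eq:asg}, so the same argument applies.
\end{proof}

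\begin{definition}
A point $y\in\partial\Omega_2$ is a \emph{fold point} of $\tau$ if $\tau y\in\Omega_1$ and $c_\tau(y)\neq0$. Likewise, $x\in\partial\Omega_1$ is a fold point of $\tau$ if $\tau^{-1}x\in\Omega_2$ and the boundary value of $c_\tau\circ\tau^{-1}$ at $x$ is non-zero.
\end{definition}

The fold points of $\tau$ form relatively open subsets of the boundaries.

\begin{proposition}\label{prop:mirror}
\begin{itemize}
\item[(a)] Almost every fold point on $\partial\Omega_2$ is flat. If $\Omega_2$ is of class $C^1$, all of them are.
\item[(b)] Let $y\in\partial\Omega_2$ be a flat fold point of $\tau$, and let $R$ be the reflection in the tangent hyperplane at $y$. Then $|c_{\tau R}(y)|=|c_\tau(y)|$. More precisely, $c_{\tau R}(y)=-c_\tau(y)$ for Dirichlet conditions and $c_{\tau R}(y)=c_\tau(y)$ for Neumann conditions.
\item[(c)] If $\tau\in\cT$ has no fold point on $\partial\Omega_2$, then $\tau^{-1}\Omega_1\subset\Omega_2$ and $c_\tau$ is constant on $W_\tau$.
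\end{itemize}
If $K$ is admissible at $\partial\Omega_1$, the same holds with the domains interchanged.
\end{proposition}

\begin{proof}
Let $y_0$ be a fold point of $\tau$. Choose $Y\times B$ around $(y_0,\tau y_0)$ as in Remark~\ref{rem:local}, with $\tau Y\subset B$. For $\Phi$ supported in $Y\times B$, \eqref{eq:momentum} and the divergence theorem give
\[
\sum_\sigma|c_\sigma|^2\int_{\partial\Omega_2}\Phi(y,\sigma y)L_\sigma\nu_2(y)\dd\cH(y)=0 .
\]
This says that a certain finite vector measure on $Y\times B$ vanishes. Restricting it to $G_\tau$, we find for almost every $y\in Y\cap\partial\Omega_2$ that
\begin{equation}\label{eq:balance}
\sum_{\sigma:\ \sigma y=\tau y}|c_\sigma|^2L_\sigma\nu_2(y)=0 .
\end{equation}

For $\sigma\ne\tau$, the set $\{y:\sigma y=\tau y\}$ is $\cH$-null unless it is a hyperplane $H$. In that case $\sigma=\tau R_H$, where $R_H$ is the reflection in $H$. Two distinct hyperplanes meet in a null set, and $\nu_2\perp H$ almost everywhere on $H\cap\partial\Omega_2$. So for almost every $y$, \eqref{eq:balance} has at most one term other than that of $\tau$, and for this term $L_\sigma\nu_2=-L_\tau\nu_2$. Since $c_\tau\ne0$, the term is present and $|c_\sigma|=|c_\tau|$.

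By summability, only finitely many $\sigma$ have $|c_\sigma|=|c_\tau|$. Hence finitely many hyperplanes cover almost all of $Y\cap\partial\Omega_2$. Their union is closed, so they cover all of it. A point lying on only one of them is flat. If $\nu_2$ is continuous, it takes finitely many values near $y_0$ and is thus locally constant. This proves (a) and the first assertion of (b).

For the signs, choose a small ball centred at a flat fold point, and let $P$ be its half in $\Omega_2$. Extend the functions $Uf|_P$ to the ball by odd (Dirichlet) or even (Neumann) reflection. The extension commutes with $\Delta$, so the corresponding extension of $K$ solves \eqref{eq:uh}. Near the point, its density on $G_\tau$ is $c_\tau$ over $P$ and $\mp c_{\tau R}$ over $RP$. These agree by Lemma~\ref{lem:const}.

For (c), let $N$ be a component of $W_\tau$ on which $c_\tau\ne0$. Any point of $\partial N\cap\tau^{-1}\Omega_1$ would be a fold point on $\partial\Omega_2$. So $N$ is open and closed in the connected set $\tau^{-1}\Omega_1$, and equals it.
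\end{proof}

We can now weaken hypothesis (a) of \cite[Theorem~1.1]{ak} while keeping (b).

\begin{theorem}\label{thm:weak}
Let $U:C_0(\Omega_1)\to C_0(\Omega_2)$ be bounded, with $\Delta Uf=U\Delta f$ for all $f\in C_c^\infty(\Omega_1)$. Suppose that the measure $f\mapsto Uf(y)$ has an atom for all $y$ in a set of positive measure, and that $\partial\Omega_2$ has no flat point. Then $\Omega_2$ contains an isometric copy of $\Omega_1$. If the two domains have the same volume or the same first Dirichlet eigenvalue, they are congruent.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:atoms}, $\cT\neq\emptyset$. By Proposition~\ref{prop:mirror}(a) there are no fold points on $\partial\Omega_2$, so (c) gives $\tau^{-1}\Omega_1\subset\Omega_2$ for $\tau\in\cT$. A proper inclusion of bounded connected Lipschitz domains strictly increases the volume. It also strictly decreases the first Dirichlet eigenvalue, cf.\ \cite[Theorem~4.5]{ak}.
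\end{proof}

\begin{example}
(a) If $U\neq0$ preserves disjointness, each $\mu_y$ is a multiple of a Dirac measure. Then Proposition~\ref{prop:mirror}(b) excludes fold points on $\partial\Omega_2$ even if flat points exist. We recover \cite[Theorem~4.1]{ak} for our class of domains.

(b) The assumption on atoms cannot be omitted. If any two domains have a common Dirichlet eigenvalue, with eigenfunctions $\psi_1,\psi_2$, then $Uf=\langle f,\psi_1\rangle\psi_2$ is an intertwining operator.
\end{example}

\section{Similar Laplacians on spaces of continuous functions and on $L^1$}\label{sec:c0}

A $C^1$ boundary may have flat pieces. Nevertheless, they cannot act as mirrors.

\begin{lemma}\label{lem:c1}
If $\Omega_1,\Omega_2$ are of class $C^1$ and $U$ is a regular intertwiner, there are no fold points.
\end{lemma}

\begin{proof}
By symmetry we consider only $\partial\Omega_2$. We claim that there is $r>0$ such that, for every fold point $y_0\in\partial\Omega_2$, all points of $\partial\Omega_2\cap B(y_0,r)$ are flat and are limits of fold points. Granting this, the closure of the set of fold points is a compact, relatively open subset of $\partial\Omega_2$ consisting of flat points. Such a set is empty, as one sees at a point farthest from the origin.

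1. Choose $r$ so that, on either boundary, the normals at points less than $100r$ apart differ by at most $1/100$. Moving $\Omega_1$, we may assume that $y_0=0$ is a fold point of $\id$.

Suppose first that $B(0,2r)\subset\Omega_1$. Then $\Omega_2\cap B(0,r)$ lies in one component of $W_{\id}$. So all points of $\partial\Omega_2\cap B(0,r)$ are fold points, and the claim follows from Proposition~\ref{prop:mirror}(a).

Otherwise there is $x_0\in\partial\Omega_1$ with $|x_0|<2r$. By Proposition~\ref{prop:mirror}(b), we are free to replace $\Omega_1$ by its reflection in the tangent hyperplane of $\partial\Omega_2$ at $0$. We may thus assume $\nu_1(x_0)\cdot\nu_2(0)\ge0$. Let $e$ be the unit vector opposite to $\nu_1(x_0)+\nu_2(0)$. Then
\[
e\cdot\nu_j<-\tfrac12\quad\text{on }\partial\Omega_j\cap B(0,50r),\qquad j=1,2 .
\]
Use coordinates $(z,t)$ with $e$ as the $t$-direction. In the cylinder $|z|<2r$, $|t|<12r$, we have $\Omega_j=\{t>g_j(z)\}$, where $g_j\in C^1$ and $|g_j|\le10r$. The set $\{t>\max(g_1,g_2)\}$ is connected, so $c_{\id}\neq0$ on it. Put $h=g_2-g_1$ and $p_j(z)=(z,g_j(z))$, and note that $h(0)>0$.

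2. We show that $p_1(z)$ and $p_2(z)$ are both fold points whenever $h(z)\ne0$. By symmetry let $h(z)>0$. Then $p_2(z)$ is a fold point of $\id$. Hence it is flat, and it is also a fold point of the corresponding reflection $R$.

The open segment $I$ from $p_2(z)$ to $p_1(z)$ lies in $\Omega_1$. Its image $RI$ lies in $B(0,50r)$ and leaves $p_2(z)$ in the direction $e'=-Re$. At $p_2(z)$ we have $e'\cdot\nu_2=e\cdot\nu_2<-1/2$, so $e'\cdot\nu_2<0$ on all of $\partial\Omega_2\cap B(0,50r)$. Therefore $RI$ and its endpoint $Rp_1(z)$ lie in $\Omega_2$. It follows that $RI\subset W_R$ and $c_R\ne0$ along $RI$. So $p_1(z)\in\partial\Omega_1$ is a fold point of $R$.

3. Fold points are flat, so $g_1$ and $g_2$ are affine on each component of $\{h\ne0\}$. A zero of $h$ with $\nabla h\ne0$ lies in the closure of one such component, by the implicit function theorem. Hence $\nabla h$ takes only countably many values. Being continuous, it is constant.

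Thus $h$ is affine and non-zero, and $\{h\ne0\}$ is dense with at most two components. So the continuous function $\nabla g_2$ is also constant. Together with Step 2, this proves the claim.
\end{proof}

\begin{theorem}\label{thm:c1}
Let $\Omega_1,\Omega_2$ be of class $C^1$, with Dirichlet, Neumann or Robin conditions, and let $U$ be a regular intertwiner. Then
\[
U_af=\sum_{\tau:\ \tau\Omega_2=\Omega_1}c_\tau\,f\circ\tau
\]
with absolutely summable constants $c_\tau$. In particular, the domains are congruent if $U_a\ne0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:c1}, we may apply Proposition~\ref{prop:mirror}(c) at both boundaries.
\end{proof}

For $C^1$ domains, this removes the eigenvalue and invertibility assumptions from \cite[Theorems~6.2 and~6.6]{ak}, as far as congruence and the form of $U$ are concerned.

\begin{corollary}
Let $\Omega_1,\Omega_2$ be of class $C^1$. Every non-zero disjointness-preserving operator intertwining Dirichlet, Neumann or Robin Laplacians on $L^2$ has the form $Uf=cf\circ\tau$, where $\tau$ is an isometry with $\tau\Omega_2=\Omega_1$.
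\end{corollary}

\begin{proof}
Such an operator has a modulus \cite[Section~6]{ak}, so it is a regular intertwiner. Testing with countably many disjoint pairs of functions shows that almost every $\mu_y$ is a multiple of a Dirac measure. So $U=U_a$, and the sum in Theorem~\ref{thm:c1} has exactly one non-zero term.
\end{proof}

It remains to see that invertible operators have atoms.

\begin{lemma}\label{lem:inv}
\begin{itemize}
\item[(a)] If $U$ is a similarity on $X_\infty$, then $U_a$ and $(U^{-1})_a$ are inverse to each other on $L^\infty$.
\item[(b)] If $U$ is an order bounded similarity on $L^2$, then $U_a\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\mu_y$ and $\tilde\mu_x$ represent $U$ and $U^{-1}$. They are defined at every point, and in the Neumann and Robin cases they are measures on the closed domains. We have $\delta_x=\int\mu_y\dd\tilde\mu_x(y)$.

The transposes preserve $L^1$. So any given Lebesgue null set is $|\mu_y|$-null for almost every $y$, and likewise for $\tilde\mu_x$. Hence, for almost every $x$, the measure $\tilde\mu_x$ is carried by the set of $y\in\Omega_2$ at which the formula of Proposition~\ref{prop:atoms} holds. For such $x$ and all $x'\in\Omega_1$,
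\[
\delta_x(\{x'\})=\int\mu_y(\{x'\})\dd\tilde\mu_x(y)=\sum_{\tau\in\cT}c_\tau(\tau^{-1}x')\,\tilde\mu_x(\{\tau^{-1}x'\}).
\]
The right-hand side is the mass at $x'$ of the purely atomic measure representing $(U^{-1})_aU_a$ at $x$. So this product is the identity. The other product is treated in the same way.

(b) Take a ball $\omega\Subset\Omega_1$ and a test function $\chi\neq0$. Since $U$ is bounded below, for small $\eps$,
\[
0<c\le\eps^d\int_\omega\|U\chi_\eps(x-\cdot)\|_2^2\dd x\le\int_{\Omega_2}\eps^d\|\chi_\eps*\mu_y\|_2^2\dd y .
\]
If $U_a=0$, the right-hand side would tend to $0$ by \eqref{eq:wiener} and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, cases (1) and (2)]
By Lemma~\ref{lem:dual}, we may assume that $U$ is a regular intertwiner, and $|\Omega_1|=|\Omega_2|$. By Lemma~\ref{lem:inv}, there is $\tau\in\cT$. Case (1) is now Theorem~\ref{thm:c1}.

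In case (2), one boundary carries no fold point. By Proposition~\ref{prop:mirror}(c), one of $\tau\Omega_2$ and $\Omega_1$ contains the other. As the volumes agree, they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
The implication (3)$\Rightarrow$(2) is trivial, and (2)$\Rightarrow$(1) follows from Lemma~\ref{lem:dual}.

Let $U$ be a similarity on $X_\infty$. For $\kappa\ge0$, let $c_\tau^\kappa=c_\tau$ where $|c_\tau|>\kappa$, and $c^\kappa_\tau=0$ elsewhere. Put
\[
V_\kappa f(y)=\sum_\tau c^\kappa_\tau(y)f(\tau y),\qquad r_\kappa(y)=\sum_\tau|c_\tau^\kappa(y)|,\qquad s_\kappa(x)=\sum_\tau|c^\kappa_\tau(\tau^{-1}x)| .
\]
The $c_\tau^\kappa$ obey the reflection rule of Proposition~\ref{prop:mirror}(b) at both boundaries. All boundary sums below converge absolutely, by Remark~\ref{rem:local}.

1. \emph{Boundedness.} For $\varphi\in C_c^\infty(\Omega_1)$,
\[
\int s_\kappa\nabla\varphi\dd x=\sum_\tau\int_{\partial\Omega_2}|c_\tau^\kappa|\,\varphi(\tau y)L_\tau\nu_2\dd\cH=0,
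\]
because at almost every $y$ the terms cancel in pairs $\tau,\tau R$. So $s_\kappa$ is constant, and by symmetry so is $r_\kappa$. By Schur's test, $V_\kappa$ is bounded on every $L^p$, and
\[
\|V_0-V_\kappa\|_{L^p\to L^p}\le\max\{r_0-r_\kappa,\,s_0-s_\kappa\}\to0\qquad(\kappa\to0).
\]
For $\kappa>0$, $V_\kappa$ is a transplantation.

2. \emph{Intertwining.} We show that $V_\kappa\cV_1\subset\cV_2$ and
\begin{equation}\label{eq:grad}
\nabla V_\kappa f=\sum_\tau c_\tau^\kappa\,\nabla(f\circ\tau).
\end{equation}
By Schur's test it suffices to check this on a dense subspace of $\cV_1$.

In the Dirichlet case let $f\in C_c^\infty(\Omega_1)$. By Remark~\ref{rem:local}, $V_\kappa f$ is smooth up to $\partial\Omega_2$ and satisfies \eqref{eq:grad}. Its boundary values vanish almost everywhere, since $c^\kappa_{\tau R}=-c^\kappa_\tau$.

In the Neumann case let $f\in C^\infty(\overline\Omega_1)$ and $\varphi\in C_c^\infty(\Omega_2)$. Then
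\[
\sum_\tau\int c^\kappa_\tau\,\nabla\bigl(\varphi\cdot(f\circ\tau)\bigr)\dd y=\sum_\tau\int_{\partial\Omega_1}(c^\kappa_\tau\varphi)(\tau^{-1}x)f(x)L_\tau^T\nu_1\dd\cH=0,
\]
since the terms cancel in pairs $\tau,R\tau$. This is \eqref{eq:grad} in the sense of distributions.

The same holds for the transpose. Consequently $\int\nabla V_\kappa f\cdot\nabla h=\int\nabla f\cdot\nabla V_\kappa'h$ for all $f\in\cV_1$ and $h\in\cV_2$. Hence $V_\kappa$ maps $D(A_1)$ into $D(A_2)$, with $A_2V_\kappa=V_\kappa A_1$. It therefore intertwines the semigroups on $L^2$, and by density on every $L^p$, $p<\infty$.

3. \emph{Invertibility.} Step 1 applies also to $U^{-1}$. So by Lemma~\ref{lem:inv}(a), $V_0=U_a$ is invertible on every $L^p$, with bounds independent of $p$. By Step 1, $V_\kappa$ is invertible on every $L^p$ once $\kappa>0$ is small enough.
\end{proof}

\section{Similar Dirichlet Laplacians on $L^p$}\label{sec:lp}

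For $1<p<\infty$, the kernel of $U$ need not be a measure, but Lemma~\ref{lem:conc} still applies if $p\neq2$. In this section the domains are of class $C^\infty$ and carry Dirichlet conditions.

Let $\varphi_j^t$ be the billiard flow on $T^*\Omega_j$, with velocity $2\xi$. Almost every trajectory is defined for all times and has only isolated, transversal reflections. The trajectories which meet a given $\cH$-null subset of the boundary form a null set. For these facts see \cite[Chapter~6]{cfs}.

We write $\Op$ for semiclassical Weyl quantisation with parameter $\eps$, cut off near the support of the symbol when this is compact. We need Egorov's theorem for billiards \cite{zz}, in the form of \cite[Lemma~A.1]{dz}. Suppose $a\in C_c^\infty(T^*\Omega_j)$ is supported in the open set of points with $\xi\neq 0$ whose trajectories have only finitely many reflections, all transversal, for $|t|\le t_0$. Then for $\zeta\in C_c^\infty(\Omega_j)$ and $|t|\le t_0$,
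\begin{equation}\label{eq:egorov}
\zeta e^{it\eps A_j}\Op(a)e^{-it\eps A_j}\zeta=\Op\bigl(\zeta^2\cdot a\circ\varphi_j^t\bigr)+O_{L^2\to L^2}(\eps).
\end{equation}

\begin{theorem}\label{thm:billiard}
Suppose that $\partial\Omega_1$ and $\partial\Omega_2$ are smooth and meet every hyperplane in an $\cH$-null set. Suppose that the Dirichlet Laplacians are similar on $L^p$ for some $p\in(1,\infty)$, $p\neq2$. Then there is a countable set $\cT$ of isometries such that almost every billiard trajectory of $\Omega_1$ is the image of a billiard trajectory of $\Omega_2$ under some $\tau\in\cT$. In particular, all its reflection points lie in $\partial\Omega_1\cap\tau\partial\Omega_2$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:dual} we may assume $p>2$. Put $q=p'<2$, and let $U$ be the similarity.

1. \emph{Estimates.} Let $T_\eps=US_1(\eps^2)=S_2(\eps^2)U$. By \eqref{eq:ultra},
\[
\|T_\eps\|_{L^p\to L^\infty}\le C\eps^{-d/p},\qquad\|T_\eps\|_{L^1\to L^p}\le C\eps^{-d/q},\qquad\|T_\eps\|_{L^1\to L^\infty}\le C\eps^{-d}.
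\]
Let $u_\eps$ be $\eps^{d/2}$ times the kernel of $T_\eps$, extended by zero. It solves \eqref{eq:uh} in $\Omega_2\times\Omega_1$, and for almost all $y$ and $x$,
\begin{equation}\label{eq:rows}
\|u_\eps(y,\cdot)\|_q^q\le C\eps^{d(1-q/2)},\qquad\|u_\eps(\cdot,x)\|_p^p\le C\eps^{d(1-p/2)},\qquad\|u_\eps\|_\infty\le C\eps^{-d/2}.
\end{equation}
Apply H\"older's inequality to the first and third bounds, and then to the first and second. With $\theta=(2-q)/(p-q)$, we get
\begin{equation}\label{eq:tight}
\int_{E\times\Omega_1}|u_\eps|^2\le C|E|,\qquad\int_{\Omega_2\times F}|u_\eps|^2\le C|F|^\theta .
\end{equation}
Since $T_\eps=T_{\eps/\sqrt2}S_1(\eps^2/2)=S_2(\eps^2/2)T_{\eps/\sqrt2}$, we also have $\eps\|\nabla u_\eps\|_2\le C$.

Along a subsequence, $u_\eps$ has a semiclassical measure \cite[Chapter~5]{zworski}. Reversing the sign of the variable dual to $x$, we obtain a finite measure $m$ in the variables $(y,\eta,x,\xi)$ with
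\begin{equation}\label{eq:m}
\eps^d\Tr\bigl(T_\eps^*\Op(b)T_\eps\Op(a)\bigr)\longrightarrow\int b(y,\eta)a(x,\xi)\dd m .
\end{equation}
By the gradient bound, no mass escapes to infinite frequency. So \eqref{eq:m} holds for symbols bounded with all their derivatives, and the projection of $m$ to $(y,x)$ is the limit $\rho$ of $|u_\eps|^2$. By \eqref{eq:tight}, $m$ is carried by $T^*\Omega_2\times T^*\Omega_1$.

2. \emph{Isometries.} By Lemma~\ref{lem:conc}, $\rho$ is carried by $\bigcup_{\tau\in\cT}G_\tau$ for some countable set $\cT$. By \eqref{eq:uh} and \cite[Theorem~5.4]{zworski}, $m$ is locally invariant under the free flow $(y,x)\mapsto(y+2t\eta,x+2t\xi)$. So for $m$-almost every point and almost every small $t$, the displaced point lies in some $G_\tau$. The same $\tau$ occurs for two values of $t$, and then the whole line lies in $G_\tau$. Thus $m$ is carried by the union of the sets
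\[
\Lambda_\tau=\{x=\tau y,\ \xi=L_\tau\eta\},\qquad\tau\in\cT .
\]

Let $1/r=1/q-1/2$. By the H\"older and Hausdorff--Young inequalities and \eqref{eq:rows},
\[
\|a(\eps D_x)u_\eps(y,\cdot)\|_2\le C\|a\|_r\qquad\text{for }a\in C_c^\infty(\R^d).
\]
Therefore $\int\phi(y)|a(\xi)|^2\dd m\le C\|\phi\|_1\|a\|_r^2$ for continuous $\phi\geq0$. Disintegrate the $(y,\xi)$-marginal of $m$ with respect to $\dd y$. For almost every $y$, the resulting measure gives mass at most $C|F|^{2/r}$ to each open set $F$ of momenta. So this marginal is absolutely continuous.

On $\Lambda_\tau$, each of the pairs $(y,\xi)$, $(y,\eta)$ and $(x,\xi)$ is an affine coordinate system. Hence the marginals $m_1$ and $m_2$ of $m$ on $T^*\Omega_1$ and $T^*\Omega_2$ are absolutely continuous as well.

3. \emph{Invariance.} The operator $T_\eps$ intertwines the semigroups on $L^2$, so $T_\eps=e^{-it\eps A_2}T_\eps e^{it\eps A_1}$. Thus the trace in \eqref{eq:m} does not change if $\Op(a)$ and $\Op(b)$ are conjugated as in \eqref{eq:egorov}.

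By \eqref{eq:tight}, we may then replace $T_\eps$ by $\zeta_2T_\eps\zeta_1$, where $\zeta_j\in C_c^\infty(\Omega_j)$ and $0\le\zeta_j\le1$. The error in \eqref{eq:m} tends to $0$ as $\zeta_j\uparrow1$, uniformly in $\eps$. Now \eqref{eq:egorov} gives
\[
\int b\otimes a\dd m=\int(b\circ\varphi_2^t)\otimes(a\circ\varphi_1^t)\dd m
\]
for all $a,b$ to which it applies. The excluded sets are Lebesgue null, hence null for $m_1$ and $m_2$. So $m$ is invariant under $\varphi_2^t\times\varphi_1^t$.

4. \emph{The isometry does not change along a trajectory.} Put
\[
Z_2=\partial\Omega_2\cap\bigcup_{\sigma\ne\tau}\{y:\sigma y=\tau y\},\qquad Z_1=\partial\Omega_1\cap\bigcup_{\sigma\neq\tau}\{x:\sigma^{-1}x=\tau^{-1}x\},
\]
where $\sigma,\tau\in\cT$. These sets are $\cH$-null, by our assumption on hyperplanes. By Steps 2 and 3, for $m$-almost every point the two trajectories $y(t)$, $x(t)$ are defined for all times and avoid $Z_2$, $Z_1$. Moreover, their joint state lies in $\bigcup\Lambda_\tau$ at every rational time.

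Between consecutive reflection times of either trajectory, the joint state stays in one $\Lambda_\tau$. If it passes from $\Lambda_\tau$ to $\Lambda_\sigma$ at a reflection time, then $\tau y=x=\sigma y$ at that time, with $y\in\partial\Omega_2$ or $x\in\partial\Omega_1$. As $Z_1$ and $Z_2$ are avoided, $\sigma=\tau$. So $x(t)=\tau y(t)$ for all $t$, with a single $\tau$. The conclusion of the theorem therefore holds for $m_1$-almost every trajectory.

5. \emph{Almost every trajectory is reached.} Let $\widetilde T_\eps=U^{-1}S_2(\eps^2)$. By Step 1 applied to $U^{-1}$, its Hilbert--Schmidt norm is $O(\eps^{-d/2})$. Moreover $\widetilde T_\eps T_\eps=S_1(2\eps^2)$. For $a\in C_c^\infty(T^*\Omega_1)$, the interior asymptotics of the heat kernel and the Cauchy--Schwarz inequality give
\[
(2\pi)^{-d}\Bigl|\int e^{-2|\xi|^2}a\dd x\dd\xi\Bigr|=\lim\eps^d\bigl|\Tr\bigl(\widetilde T_\eps T_\eps\Op(a)\bigr)\bigr|\le C\Bigl(\int|a|^2\dd m_1\Bigr)^{1/2}.
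\]
Hence every $m_1$-null set is Lebesgue null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, cases (3) and (4)]
For $p\in\{1,\infty\}$ these are contained in case (1), so let $1<p<\infty$. In both cases the boundaries meet every hyperplane in a null set, and Theorem~\ref{thm:billiard} applies.

(3) Since $\cT$ is countable, $\cH(\partial\Omega_1\cap\tau\partial\Omega_2)>0$ for some $\tau$. By the identity theorem, two compact connected analytic hypersurfaces which meet in a set of positive measure coincide. So $\partial\Omega_1=\tau\partial\Omega_2$, and $\Omega_1=\tau\Omega_2$.

(4) We use Birkhoff's periodic orbits. A convex $n$-gon of maximal perimeter inscribed in $\Omega_1$ is a closed billiard trajectory with transversal reflections. As $n\to\infty$, its perimeter tends to the length of $\partial\Omega_1$. By strict convexity, this forces the largest arc between consecutive vertices to shrink to zero.

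Given $k$, the reflection points of such an orbit are therefore $1/2k$-dense in $\partial\Omega_1$ for large $n$. Those of all sufficiently close trajectories are then $1/k$-dense. These trajectories form a set of positive measure. So there is an isometry $\tau_k$ such that $\tau_k\partial\Omega_2$ contains a $1/k$-dense subset of $\partial\Omega_1$.

A subsequence of $(\tau_k)$ converges to an isometry $\tau$, and $\partial\Omega_1\subset\tau\partial\Omega_2$. Both sets are Jordan curves, so they are equal.
\end{proof}

\begin{remark}\label{rem:mushroom}
The conclusion of Theorem~\ref{thm:billiard} does not by itself imply congruence. The Penrose--Lifshits mushrooms are pairs of smooth non-congruent planar domains in which almost every trajectory of one is a trajectory of the other, either directly or after a fixed reflection. Fulling and Kuchment \cite{fk} showed that such pairs are generically not isospectral, and no isospectral pair of this kind is known to us. An extension of Theorem~\ref{thm:main}(1) to $1<p<\infty$, $p\neq2$, would have to exclude all of them by a different argument.
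\end{remark}

\end{document}
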